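\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\NN{\mathbb{Z}_{\ge 0}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\PP{\mathbb{P}}
\newcommand\GG{\mathbb{G}}
\newcommand\OO{\mathcal{O}}
\newcommand\R{\mathcal{R}}
\newcommand\N{\mathfrak{N}}
\newcommand\p{\mathfrak{p}}
\newcommand\aaa{\mathfrak{a}}
\newcommand\bbb{\mathfrak{b}}
\newcommand\ccc{\mathfrak{c}}
\newcommand\ddd{\mathfrak{d}}
\newcommand\fff{\mathfrak{f}}
\newcommand\rrr{\mathfrak{r}}
\newcommand\ua{\underline{\mathfrak{a}}}
\newcommand\ud{\underline{\mathfrak{d}}}
\newcommand\ee{\mathbf{e}}
\newcommand\one{\mathbf{1}}
\newcommand\tS{\widetilde{S}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\abs[1]{\lVert #1\rVert}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\osc{osc}

\newtheorem{theorem}{Theorem}
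\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\begin{document}

\setcounter{tocdepth}{1}

\title{Counting imaginary quadratic points via trinomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Derenthal and Frei established Manin's conjecture over imaginary quadratic
  fields for four singular del Pezzo surfaces of degree four. We give one short,
  elementary proof for all four, which also removes a factor $\log\log B$ from
  the error term.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider an anticanonically embedded del Pezzo surface $S$ over a number field
$K$, with at worst rational double points and with a dense set of rational
points. Write $H$ for the Weil height and $U$ for the complement of the lines on
$S$. The conjecture of Manin \cite{FMT89}, as refined in \cite{Pey95, BT98},
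concerns
\begin{equation*}
  N_{U,H}(B) := |\{P \in U(K) \mid H(P) \le B\}|.
\end{equation*}
It asserts that $N_{U,H}(B) \sim c_{S,H}B(\log B)^{\rho-1}$, with an explicit
constant $c_{S,H}$ and with $\rho$ the Picard number of the minimal resolution
$\tS$.

Derenthal and Frei developed the universal torsor method over imaginary
quadratic fields in \cite{DF14a}. In \cite{DF14b}, they applied it to quartic
surfaces of types $\mathbf A_3+\mathbf A_1$, $\mathbf A_4$, $\mathbf D_4$ and
$\mathbf D_5$, one at a time. This article proves their theorem by a single
argument that uses no result of either paper.

\subsection{Results}
From now on, $K \subset \CC$ is imaginary quadratic, with ring of integers
$\OO_K$, discriminant $\Delta_K$, class number $h_K$ and $\omega_K$ units. With
$\abs{\cdot} := |\cdot|^2$ and the ideal norm $\N$, the height is
\begin{equation*}
  H(x_0:\dots:x_4) = \frac{\max_j\abs{x_j}}{\N(x_0\OO_K+\dots+x_4\OO_K)}.
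\end{equation*}
The surfaces $S_i \subset \PP^4_K$ are
\begin{align*}
  S_1 &:& x_0x_3-x_2x_4 = x_0x_1+x_1x_3+x_2^2 &= 0 &&(\mathbf A_3+\mathbf A_1),\\
  S_2 &:& x_0x_1-x_2x_3 = x_0x_4+x_1x_2+x_3^2 &= 0 &&(\mathbf A_4),\\
  S_3 &:& x_0x_3-x_1x_4 = x_0x_1+x_1x_3+x_2^2 &= 0 &&(\mathbf D_4),\\
  S_4 &:& x_0x_1-x_2^2 = x_3^2+x_0x_4+x_1x_2 &= 0 &&(\mathbf D_5).
\end{align*}

\begin{theorem}\label{thm:main}
  Let $1 \le i \le 4$, and let $U_i$ be $S_i$ with its lines removed. Then
  \begin{equation*}
    N_{U_i,H}(B) = \alpha(\tS_i)\,\frac{(2\pi)^6h_K^6}{\Delta_K^4\omega_K^6}\,
    \theta_0\,\omega_\infty(\tS_i)\, B(\log B)^5 + O(B(\log B)^4)
  \end{equation*}
  for $B \ge 3$, where
  \begin{gather*}
    \alpha(\tS_1) = \frac1{8640},\quad \alpha(\tS_2) = \frac1{21600},\quad
    \alpha(\tS_3) = \frac1{34560},\quad \alpha(\tS_4) = \frac1{345600},\\
    \theta_0 = \prod_\p\Bigl(1-\frac1{\N\p}\Bigr)^6
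    \Bigl(1+\frac6{\N\p}+\frac1{\N\p^2}\Bigr),\\
    \omega_\infty(\tS_i) = \frac{12}{\pi}\vol\{(z_0,z_1,z_2)\in\CC^3 \mid
    \abs{\phi(z_0,z_1,z_2)}\le 1 \text{ for all } \phi\in\Phi_i\},
  \end{gather*}
  and
  \begin{align*}
    \Phi_1 &= \{z_0z_1(z_0+z_2),\ z_1^3,\ z_1^2(z_0+z_2),\ z_1z_2(z_0+z_2),\ z_0z_2(z_0+z_2)\},\\
    \Phi_2 &= \{z_0^3,\ z_0z_1z_2,\ z_0^2z_1,\ z_0^2z_2,\ z_2(z_1^2+z_0z_2)\},\\
    \Phi_3 &= \{z_0z_1^2,\ z_1^3,\ z_1^2z_2,\ z_1(z_0z_1+z_2^2),\ z_0(z_0z_1+z_2^2)\},\\
    \Phi_4 &= \{z_0^3,\ z_0z_1^2,\ z_0^2z_1,\ z_0^2z_2,\ z_0z_2^2+z_1^3\}.
  \end{align*}
\end{theorem}

With the error term $O(B(\log B)^4\log\log B)$, this is
\cite[Theorem~1.1]{DF14b}, where the variables of $\Phi_2$ are called
$z_0,z_2,z_3$. The analogues over $\QQ$ for $S_1,\dots,S_4$ are in
\cite{Der09}, \cite{BD09}, \cite{DT07} and \cite{BB07}, in this order.

Other known proofs cover individual surfaces. Frei and Pieropan \cite{FP16}
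treat $S_1$ over number fields of any degree $d$, with error term
$O(B(\log B)^{5-1/d+\epsilon})$, using twisted torsors and o-minimal structures.
A simplification of that method is carried out for integral points in
\cite{BDOW26}. The surface $S_4$ compactifies $\GG_a^2$ equivariantly, so it
falls under the harmonic analysis of \cite{CLT02}. The recent preprint
\cite{Eq26} concerns compactifications of more general groups and homogeneous
spaces; we have not examined what it yields for the $S_i$.

\subsection{Methods}
Each $S_i$ has a chart $x^a+y^b+z=0$ in which its five coordinates are monomials.
In Section~\ref{sec:passage}, the valuations of $x,y,z$ attach seven ideals to a
rational point. We never choose generators for these ideals and keep counting
the pairs $(x,y) \in K^2$ themselves. This replaces the $h_K^6$ twisted
parameterizations of \cite{DF14b} and their construction along chains of
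blow-ups.

In Section~\ref{sec:summations}, we first count $y$. We then sum the resulting
density over all seven ideals at once, with their norms in a box and with no
height condition. This takes one convolution and the trivial bound for sums of a
periodic function of mean zero. Finally, we restore the height condition by a
Riemann sum. The required regularity is a monotonicity property, which holds
because the trinomial is weighted homogeneous.

We therefore do without the successive partial summations of \cite{DF14a,DF14b},
the classes of arithmetic functions that support them, and the tameness theorem
for parametric integrals. The two orders of summation for $S_2$ reduce to the
choice of an index in Lemma~\ref{lem:box}. Beyond standard algebraic number
theory, we use only Davenport's lattice point estimate in the plane.

Several ingredients come from earlier work. Our ideals are, after renumbering,
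those attached to the first seven torsor coordinates of \cite{Der14, DF14b}, and
Table~\ref{tab:data} was read off from these coordinates. Its three arms are the
usual picture of a surface with a $\GG_m$-action; see \cite{HS10}. The first
summation follows the pattern of \cite{BB07, Der09, DF14a}. Summing over the
longer of two variables for $S_2$ is an idea of Browning and Derenthal
\cite{BD09}. Deducing a height count from counts in boxes is the principle of
the hyperbola methods of \cite{BlBr18, PS24}.

\subsection{Notation}
We fix $S=S_i$ and $U=U_i$, and put $L:=\log B$. Implied constants depend only on
$K$. Ideals are nonzero, $\tau$ is the divisor function on ideals, and
\begin{equation*}
  \kappa := 2/\sqrt{|\Delta_K|}, \qquad \rho_K := \pi\kappa h_K/\omega_K.
\end{equation*}
For a tuple $\ua=(\aaa_1,\dots,\aaa_7)$ of ideals and $m\in\ZZ^7$, we write
$\ua^m:=\prod_j\aaa_j^{m_j}$, and similarly for tuples of positive numbers. We
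put $\one:=(1,\dots,1)$.

For a prime ideal $\p$, we write $q:=\N\p$ and $v$ for the valuation of $K_\p$.
The valuation ring $\OO_\p$ has volume $1$, and a \emph{disc} in $K_\p$ is a
coset of a fractional ideal. The index
$c_\p:=[\OO_\p^\times:(\OO_\p^\times)^2]$ is finite, and equals $2$ if
$\p\nmid2$. By Hensel's lemma, $1+4\p\OO_\p$ consists of squares.

\section{Passage to ideals}\label{sec:passage}

\subsection{The trinomial chart}
Let $a$, $b$ and $\psi=(\psi_0,\dots,\psi_4)$ be as in Table~\ref{tab:data}. The
letter $z$ always denotes the function of $x$ and $y$ given by
\begin{equation*}
  x^a+y^b+z=0.
\end{equation*}

\begin{table}[ht]
  \small
  \[
  \begin{array}{c|cccc}
    & S_1 & S_2 & S_3 & S_4\\ \hline
    (a,b) & (1,1) & (1,2) & (2,1) & (3,2)\\
    \psi & (xy,1,x,xz,xyz) & (1,xy,y,x,xz) & (y,1,x,z,yz) & (1,x^2,x,y,z)\\ \hline
    r_1 & (-1,-1,-1) & (-2,-1,-2) & (-1,-2,-2) & (-2,-3,-6)\\
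    r_2 & (1,-1,-1) & (-1,-1,-2) & (-1,-1,-2) & (-1,-2,-4)\\
    r_3 & (2,-1,-1) & (1,-1,-2) & (-1,-2,-1) & (-2,-3,-5)\\
    r_4 & (-1,0,-1) & (-1,0,-1) & (-1,0,-2) & (-1,-1,-3)\\
    r_5 & (-1,-1,0) & (-2,-1,-1) & (-1,-2,0) & (-2,-3,-4)\\
    r_6 & (0,-1,-1) & (0,-1,-2) & (0,-1,-1) & (0,-1,-2)\\ \hline
    x\text{-arm} & 1,6,2,3,7 & 1,2,6,3,7 & 1,6,7 & 1,2,6,7\\
    y\text{-arm} & 1,4,8 & 1,4,8 & 1,2,4,8 & 1,4,8\\
    z\text{-arm} & 1,5,9 & 1,5,9 & 1,3,5,9 & 1,3,5,9\\ \hline
    k & (3,1,0,2,2,2,0) & (4,3,1,2,3,2,0) & (4,3,3,2,2,2,0) & (6,4,5,3,4,2,0)\\
    n & (1,1,1,0,0,1,0) & (1,1,1,0,0,1,0) & (2,1,1,0,0,1,0) & (3,2,2,1,1,1,0)
  \end{array}
  \]
  \caption{The data of the four surfaces}
  \label{tab:data}
\end{table}

\begin{lemma}\label{lem:chart}
  We have
  $N_{U,H}(B)=|\{(x,y)\in K^\times\times K \mid H(\psi(x,y))\le B\}|+O(B)$.
\end{lemma}

\begin{proof}
  Consider the open subsets $x_1x_2\ne0$, $x_0x_3\ne0$, $x_1\ne0$, $x_0\ne0$ of
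  $S_1,\dots,S_4$. Solving the two equations shows that $\psi$ parameterizes
  this subset bijectively, by the pairs with $x\ne0$ for $S_1,S_2$ and by all
  pairs for $S_3,S_4$. The equations also show that the complement consists of
  $3,3,2,1$ coordinate lines, respectively.

  No line meets the open subset. Along such a line, all $\psi_j$ would be
  polynomials of degree at most $1$ in a parameter. For $S_1,S_3,S_4$, both $x$
  and $x^2$ lie in the span of the $\psi_j$, so $x$ would be constant. For
  $S_2$, the entries $x,y,xy$ force $x$ or $y$ to be constant, and then
  $xz=-x^2-xy^2$ forces $x$ to be constant. Now $y$ has degree at most $1$ and
  $\psi_4$ is quadratic in $y$, so $y$ would be constant too.

  Hence the open subset is $U$. On $S_3$ and $S_4$, the point $\psi(0,y)$ has
  height $H(1:y)^2$. Since $\PP^1(K)$ has $O(Z^2)$ points of height at most $Z$
  \cite{Sch79}, these points contribute $O(B)$.
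\end{proof}

\subsection{Valuations}
Let $r_1,\dots,r_6$ be as in the table, so $r_1=-(b,a,ab)$, and let $r_7,r_8,r_9$
be the standard basis of $\ZZ^3$. The three \emph{arms} in the table are paths
that form a tree on $\{1,\dots,9\}$. A set of vertices is \emph{admissible} if it
is empty, a single vertex, or an edge.

The \emph{order} of a monomial in $x,y,z$ at $r_j$ is the scalar product of its
exponent vector with $r_j$. Let $-k_j$ be the least order of
$\psi_0,\dots,\psi_4$ at $r_j$, so that $k_7=k_8=k_9=0$, and let $m_j$ be the
first entry of $r_j$. We put
\begin{equation*}
  m:=(m_1,\dots,m_7),\qquad k:=(k_1,\dots,k_7),\qquad n:=k+m-\one.
\end{equation*}
The table shows the following.
\begin{enumerate}
\item[(T1)] The vectors on the arm ending in $j\in\{7,8,9\}$ subdivide the cone
  spanned by $r_1$ and $r_j$, and any two consecutive ones are a basis of the
  integer points in its plane. Indeed, after deleting the third coordinate,
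  consecutive determinants are $1$ on the $x$-arm and $-1$ on the $y$-arm. For
  the $z$-arm, use (T3).
\item[(T2)] For each edge, some entry of $\psi$ has least order at both ends. For
  edges within $\{1,\dots,6\}$, take $\psi_4$. For the edges ending in $7,8,9$,
  take $1,xz,xy$ on $S_1$; $y,xz,xy$ on $S_2$; $yz,z,y$ on $S_3$; and $z,z,x^2$
  on $S_4$.
\item[(T3)] Let $j\le7$. If $j$ is on the $x$- or $y$-arm, the second entry of
  $r_j$ is $-n_j$. If $j$ is on the $z$-arm at distance $s_j$ from $1$, then
  $r_j=r_1+s_jr_9$ and $n_j=a-s_j$.
\item[(T4)] The set $J:=\{j \mid m_j=-2\}$ is empty if $b=1$. If $b=2$, it is the
  $z$-arm without $9$, some $m_j$ equals $-1$, and $m$ has at most two positive
  entries. These equal $1$, and their indices are not adjacent to $J$.
\end{enumerate}

To $(x,y)\in K_\p^\times\times K_\p$ we attach a vector
$\ee_\p(x,y)=(e_1,\dots,e_7)\in\NN^7$. If $x,y\in\OO_\p$, it is
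$(0,\dots,0,v(x))$. Otherwise, the minimum of $av(x)$, $bv(y)$, $v(z)$ is
negative and attained at least twice. This means that
$(v(x),v(y),v(z))=tr_1+t'r_j$ with $t>0$, $t'\ge0$ and $j\in\{7,8,9\}$. By (T1),
there is a unique representation
\begin{equation}\label{eq:decomposition}
  (v(x),v(y),v(z))=e_1r_1+\dots+e_9r_9
\end{equation}
with nonnegative integer coefficients of admissible support. It defines
$e_1,\dots,e_7$. If $y=0$ or $z=0$, we read its right-hand side as
$e_4r_4+\infty r_8$ or $e_5r_5+\infty r_9$, with $0\cdot\infty=0$. Conversely, a
representation \eqref{eq:decomposition} whose support is admissible and meets
$\{1,\dots,6\}$ has two negative entries, so it only occurs when $x,y$ are not
both integral.

In all cases, the definitions and (T2) give
\begin{equation}\label{eq:local_height}
  v(x)=m\cdot\ee_\p(x,y),\qquad \min_j v(\psi_j(x,y))=-k\cdot\ee_\p(x,y).
\end{equation}

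Now let $\ee\in\NN^7$ have support $E$, and let $v(x)=m\cdot\ee$. We define
\begin{equation*}
  \Omega_\p(\ee,x):=\{y\in K_\p \mid \ee_\p(x,y)=\ee\}
\end{equation*}
and
\begin{equation*}
  \theta_\p(\ee):=
  \begin{cases}
    1 &\text{if } E=\emptyset,\{4\},\{5\},\{7\},\\
    1-2/q &\text{if } E=\{1\},\\
    1-1/q &\text{for all other admissible } E,\\
    0 &\text{if $E$ is not admissible.}
  \end{cases}
\end{equation*}

\begin{lemma}\label{lem:local}
  \leavevmode
  \begin{enumerate}
  \item The indicator function of $\Omega_\p(\ee,x)$ is a sum, with signs, of at
    most $2c_\p$ indicator functions of discs of volume at most
    $q^{n\cdot\ee}$. If $E=\{5\}$, then $c_\p$ discs suffice. If
    $E=\emptyset,\{4\},\{7\}$, one suffices, and it is $\OO_\p$ for
    $E=\emptyset$.
  \item We have
    \begin{equation*}
      \vol\Omega_\p(\ee,x)=q^{n\cdot\ee}\,\theta_\p(\ee)\,(1+\chi_{\p,\ee}(x)).
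    \end{equation*}
    Here $\chi_{\p,\ee}$ is a function on $\{v(x)=m\cdot\ee\}$ that has mean
    zero, is invariant under multiplication by $1+4\p\OO_\p$, and satisfies
    $|\chi_{\p,\ee}|\le c_\p-1$. It is zero unless $\emptyset\ne E\subset J$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  If $E$ is not admissible, then $\Omega:=\Omega_\p(\ee,x)$ is empty and we take
  $\chi_{\p,\ee}=0$. Let $E$ be admissible, and put
  $(\alpha,\beta,\gamma):=e_1r_1+\dots+e_7r_7$. In \eqref{eq:decomposition},
  $e_8>0$ is allowed only for $E=\{4\}$, and $e_9>0$ only for $E=\{5\}$.

  Suppose first that $E$ is empty or not contained in the $z$-arm. Then
  $\beta=-n\cdot\ee$ by (T3). If $E\subset\{7\}$, then $\Omega=\OO_\p$.
  Otherwise $a\alpha\ne b\beta$, so the condition on $v(z)$ in
  \eqref{eq:decomposition} follows from the one on $v(y)$. Thus $\Omega$ is
  $\{v(y)\ge\beta\}$ for $E=\emptyset,\{4\},\{7\}$, and $\{v(y)=\beta\}$ for the
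  other $E$. Both claims hold with $\chi_{\p,\ee}=0$.

  Now let $E\ne\emptyset$ lie on the $z$-arm. By (T3), we have $a\alpha=b\beta$
  and $n\cdot\ee=-\beta-s$, where $s:=\gamma-b\beta\ge0$ vanishes exactly for
  $E=\{1\}$. With a uniformizer $\varpi$, write $x=\varpi^\alpha x'$ and
  \begin{equation*}
    Z_t:=\{y'\in\OO_\p^\times \mid v({x'}^a+{y'}^b)\ge t\}.
  \end{equation*}
  Then $\Omega=\varpi^\beta Z_s$ if $E=\{5\}$, and
  $\Omega=\varpi^\beta(Z_s\smallsetminus Z_{s+1})$ otherwise. The set $Z_0$ is a
  difference of two discs. For $t\ge1$, the set $Z_t$ consists of at most $c_\p$
  classes modulo $\p^t$, because the $b$-th power map on $(\OO_K/\p^t)^\times$
  has kernel and cokernel of the same order. This proves (1).

  Since $\gcd(a,b)=1$, the homomorphism $(x',y')\mapsto {y'}^b/{x'}^a$ on pairs
  of units modulo $\p^t$ is surjective. So for $t\ge1$, the set $Z_t$ consists
  of exactly one class on average over $x'$, and $\vol Z_t$ has mean $q^{-t}$.
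  As $\vol Z_0=1-1/q$, the mean of $\vol\Omega$ is
  $q^{n\cdot\ee}\theta_\p(\ee)$. This defines $\chi_{\p,\ee}$, which we take to
  be zero if the mean vanishes.

  Replacing $x'$ by $\lambda^bx'$, for a unit $\lambda$, replaces $Z_t$ by
  $\lambda^aZ_t$. Hence $\chi_{\p,\ee}=0$ if $b=1$. If $b=2$, then $E\subset J$,
  and $\vol\Omega$ is constant on each of the $c_\p$ square classes of $x'$. It
  therefore lies between $0$ and $c_\p$ times its mean, which completes (2).
\end{proof}

We extend $\chi_{\p,\ee}$ by zero to $K_\p$. From now on, sums over $(\ua,x)$ run
over all $7$-tuples $\ua$ of ideals and all $x\in K^\times$ with
$x\OO_K=\ua^m$. Writing $v_\p(\ua)\in\NN^7$ for the vector of valuations, we put
\begin{gather*}
  \Omega(\ua,x):=\{y\in K \mid y\in\Omega_\p(v_\p(\ua),x)\text{ for all }\p\},\\
  \theta(\ua):=\prod_\p\theta_\p(v_\p(\ua)),\qquad
  w(\ua,x):=\theta(\ua)\prod_\p\bigl(1+\chi_{\p,v_\p(\ua)}(x)\bigr)\ge0.
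\end{gather*}
For complex $x,y$, let $H_\infty(x,y):=\max_j\abs{\psi_j(x,y)}$ and
\begin{equation*}
  \R(x,T):=\{y\in\CC \mid H_\infty(x,y)\le T\}.
\end{equation*}

\begin{lemma}\label{lem:passage}
  We have
  \begin{equation*}
    N_{U,H}(B)=\sum_{(\ua,x)}|\Omega(\ua,x)\cap\R(x,B/\N\ua^k)|+O(B).
  \end{equation*}
\end{lemma}

\begin{proof}
  Sort the pairs in Lemma~\ref{lem:chart} by the tuple $\ua$ with
  $v_\p(\ua)=\ee_\p(x,y)$ for all $\p$. By \eqref{eq:local_height}, we have
  $x\OO_K=\ua^m$ and $H(\psi(x,y))=H_\infty(x,y)\,\N\ua^k$.
\end{proof}

\section{Summations}\label{sec:summations}

We use Davenport's theorem \cite{Dav51} in the following form. Let
$R\subset\RR^2$ be compact and defined by $O(1)$ polynomial inequalities of
degree $O(1)$. Then $|\ZZ^2\cap R|=\vol R+O(1+l_1+l_2)$, where $l_1,l_2$ are the
measures of the projections of $R$ to the axes. Consequently, if such a set
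$R\subset\CC$ is covered by two discs of radius $r$, then
\begin{equation}\label{eq:lattice}
  |(y+\ccc)\cap R|=\frac{\kappa\vol R}{\N\ccc}
  +O\Bigl(1+\frac{r}{\sqrt{\N\ccc}}\Bigr)
\end{equation}
for every coset of a fractional ideal $\ccc$. Indeed, scaling by $K^\times$
reduces this to $h_K$ fixed lattices $\ccc$, each of covolume $\N\ccc/\kappa$.
By passing to a limit, \eqref{eq:lattice} also holds for open discs.

In particular, for all $Y>0$,
\begin{equation}\label{eq:counts}
  \begin{aligned}
    |\{x\in\ccc \mid 0<\abs{x}<Y\N\ccc\}|&=\pi\kappa Y+O(Y^{2/3}),\\
    |\{\aaa \mid \N\aaa<Y\}|&=\rho_KY+O(Y^{2/3}).
  \end{aligned}
\end{equation}
The second formula follows from the first by summing over ideal classes. Both
sets are empty for $Y\le1$, so both counts are $O(Y)$.

\subsection{The first summation over $y$ with dependent $z$}

\begin{lemma}\label{lem:region}
  Let $x\in\CC^\times$ and $X:=\abs{x}$.
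  \begin{enumerate}
  \item The set $\R(x,T)$ is empty unless $T\ge\max\{1,X\}$. In that case, it is
    covered by two discs of radius $r$, where
    \begin{equation*}
      r^2\ll T^{5/6}\min\{X^{-1/2},X^{-1}\}\le T/X.
    \end{equation*}
  \item The area $V(X,T):=\vol\R(x,T)$ depends only on $X$ and $T$. The function
    $X^{-a/b}V(X,T)$ is nonincreasing in $X$ and nondecreasing in $T$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The first claim holds because $1$ and $x$ are entries of $\psi$. Next, we have
  $\psi_4=-x^\epsilon(y-y_1)(y-y_2)$ with $\abs{y_1-y_2}\ge X^{a/b}$, where
  $\epsilon=1$ for $S_1,S_2$ and $\epsilon=0$ for $S_3,S_4$. In each case
  $\epsilon+a/b\ge3/2$. Let $y\in\R(x,T)$, and let $y_1$ be the nearer root.
  Then $\abs{y-y_2}\ge\max\{\abs{y-y_1},X^{a/b}/4\}$, so
  \begin{equation*}
    \abs{y-y_1}\le\min\{(T/X^\epsilon)^{1/2},\ 4T/X^{\epsilon+a/b}\}.
  \end{equation*}
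  For $X\le1$, this is at most $(T/X)^{1/2}$. For $X\ge1$, it is
  $\ll(T^{1/2})^{1/3}(TX^{-3/2})^{2/3}=T^{5/6}/X$. This proves (1).

  The substitution $(x,y,z)\mapsto(\lambda^bx,\lambda^ay,\lambda^{ab}z)$
  multiplies each $\psi_j$ by a nonnegative power of $\lambda$. Hence
  $\lambda^a\R(x,T)\subset\R(\lambda^bx,T)$ for $0<|\lambda|\le1$, with equality
  for $|\lambda|=1$. Taking areas gives (2).
\end{proof}

\begin{lemma}\label{lem:first}
  We have
  \begin{equation*}
    N_{U,H}(B)=\kappa\sum_{(\ua,x)}w(\ua,x)\,\N\ua^n\,V(\N\ua^m,B/\N\ua^k)+O(BL^3).
  \end{equation*}
\end{lemma}

\begin{proof}
  Put $T:=B/\N\ua^k$. Here and in Lemma~\ref{lem:passage}, only pairs $(\ua,x)$
  with $T\ge\max\{1,\abs x\}$ contribute. They satisfy $\N\ua^{n+\one}\le B$, so
  $\N\aaa_j\le B$ for all $j$.

  We multiply out the decompositions of Lemma~\ref{lem:local}(1) and apply the
  Chinese remainder theorem. This writes the indicator function of
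  $\Omega(\ua,x)$ as a signed sum of
  \begin{equation*}
    \ll D(\ua):=\tau(\aaa_5)\,\tau(\aaa_1\aaa_2\aaa_3\aaa_6)^2
  \end{equation*}
  indicator functions of cosets of fractional ideals $\ccc$. For each of them,
  $1/\N\ccc$ is the product of the volumes of the local discs, and so is at most
  $\N\ua^n$. By \eqref{eq:lattice} and Lemmas \ref{lem:local}(2) and
  \ref{lem:region}(1),
  \begin{equation*}
    |\Omega(\ua,x)\cap\R(x,T)|=\kappa\,w(\ua,x)\,\N\ua^n\,V(\abs x,T)
    +O\bigl(D(\ua)(\N\ua^n\,T/\abs x)^{1/2}\bigr),
  \end{equation*}
  where we used $\N\ua^n\,T/\abs x\ge1$.

  Fixing $\aaa_1,\dots,\aaa_6$ fixes $T$, $D(\ua)$ and $\N\ua^n$. Then $x$
  determines $\aaa_7$ and lies in $\bbb:=\prod_{j\le6}\aaa_j^{m_j}$. By
  \eqref{eq:counts} and dyadic summation, the sum of $(T/\abs x)^{1/2}$ over
  $x\in\bbb$ with $0<\abs x\le T$ is $\ll T/\N\bbb$. As $k+m=n+\one$, the total
  error is
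  \begin{equation*}
    \ll B\sum_{\N\aaa_1,\dots,\N\aaa_6\le B}D(\ua)\prod_{j\le6}\N\aaa_j^{-1-n_j/2}.
  \end{equation*}
  The sums over $\aaa_1,\aaa_2,\aaa_3,\aaa_6$ converge, since $n_j\ge1$ for
  these indices. Those over $\aaa_4$ and $\aaa_5$ are $O(L)$ and $O(L^2)$.
\end{proof}

\subsection{The second summation over a box}

\begin{lemma}\label{lem:box}
  Let $A=(A_1,\dots,A_7)\in\RR_{\ge1}^7$, $A_0:=\min_jA_j$ and
  $c_0:=\pi\kappa\rho_K^6\theta_0$. Then
  \begin{equation*}
    \sum_{\substack{(\ua,x)\\\N\aaa_j<A_j\text{ for all }j}}w(\ua,x)
    =A^{\one}\Bigl(c_0+O\bigl(A_0^{-1/6}(1+(A^m)^{-1/6})\bigr)\Bigr).
  \end{equation*}
\end{lemma}

\begin{proof}
  By M\"obius inversion in all seven variables,
  $\theta(\ua)=\sum_{\ud\mid\ua}g(\ud)$ with $g(\ud)=\prod_\p g_\p(v_\p(\ud))$.
  Since $\theta_\p(\ee)$ depends only on the support of $\ee$, the function
  $g_\p$ vanishes outside $\{0,1\}^7$. It is $1$ at the origin, $O(1/q)$ at the
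  unit vectors, and $O(1)$ elsewhere. Therefore
  \begin{equation}\label{eq:g}
    \sum_{\ud}\frac{|g(\ud)|}{(\N\ud^{\one})^{2/3}}<\infty
    \qquad\text{and}\qquad
    \sum_{\ud}\frac{g(\ud)}{\N\ud^{\one}}=\theta_0.
  \end{equation}
  For the second claim, note that the Euler factor is
  $(1-1/q)^7\sum_{\ee}\theta_\p(\ee)q^{-\one\cdot\ee}$. Summing over the empty
  support, the seven vertices and the six edges gives
  \begin{equation*}
    \Bigl(1-\frac1q\Bigr)^7\Bigl(1+\frac{7-5/q}{q-1}+\frac{6(1-1/q)}{(q-1)^2}\Bigr)
    =\Bigl(1-\frac1q\Bigr)^6\Bigl(1+\frac6q+\frac1{q^2}\Bigr).
  \end{equation*}

  Among the indices $l$ with $m_l=1$, choose one with $A_l$ maximal. Let
  $\rrr:=\prod_{j\in J}\aaa_j$, and let $\ua'$ be $\ua$ with $\aaa_l$ replaced
  by $\OO_K$. If $\theta(\ua)\ne0$, then $\aaa_l$ is coprime to $\rrr$ by (T4).
  Hence Lemma~\ref{lem:local}(2) gives, for all $(\ua,x)$,
  \begin{equation*}
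    w(\ua,x)=\sum_{\ud\mid\ua}g(\ud)
    \sum_{\substack{\fff\mid\rrr\\\fff\text{ squarefree}}}\chi_\fff(x),
    \qquad \chi_\fff:=\prod_{\p\mid\fff}\chi_{\p,v_\p(\ua')}.
  \end{equation*}
  The function $\chi_\fff$ is $O(1)$ and does not depend on $\aaa_l$.

  Fix $\ud$ and put $Y_j:=A_j/\N\ddd_j$. For given multiples $\aaa_j$ of
  $\ddd_j$ with $j\ne l$, the sum over $\aaa_l$ and $x$ is a sum over
  \begin{equation}\label{eq:range}
    x\in\ccc:=\ddd_l\prod_{j\ne l}\aaa_j^{m_j},\qquad 0<\abs x<Y_l\,\N\ccc.
  \end{equation}
  By \eqref{eq:counts}, the terms with $\fff=\OO_K$ contribute $g(\ud)$ times
  \begin{equation}\label{eq:box_main}
    \pi\kappa\rho_K^6\,Y^{\one}+O\Bigl(\sum_j Y^{\one}Y_j^{-1/3}\Bigr)
    =\pi\kappa\rho_K^6\,\frac{A^{\one}}{\N\ud^{\one}}
    +O\biggl(\frac{A^{\one}A_0^{-1/3}}{(\N\ud^{\one})^{2/3}}\biggr).
  \end{equation}

  Now let $\fff\ne\OO_K$, which occurs only for $b=2$. If some $\p\mid\fff$
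  divides $\ddd_l$, then $v_\p(\ccc)>m\cdot v_\p(\ua')$, and $\chi_\fff$
  vanishes on $\ccc$. Otherwise, Lemma~\ref{lem:local}(2) and the Chinese
  remainder theorem show that $\chi_\fff$ induces a function of mean zero on
  $\ccc/4\fff\ccc$. If $Y_l\ge\N\fff$, we apply \eqref{eq:lattice} to each of
  the $O(\N\fff)$ cosets. The main terms cancel, so the sum of $\chi_\fff$ over
  \eqref{eq:range} is $O((Y_l\N\fff)^{1/2})$. If $Y_l<\N\fff$, we use the trivial
  bound $O(Y_l)$. In both cases, the sum is $\ll Y_l^{2/3}\N\fff^{1/3}$.

  The function $\sigma(\aaa):=\sum_{\bbb\mid\aaa}\N\bbb^{-1/3}$ is
  submultiplicative, and $\sigma(\aaa)\le\tau(\aaa)\ll\N\aaa^{1/3}$. Moreover,
  $\sum_{\N\aaa<Y}\sigma(\aaa)\ll Y\sum_\bbb\N\bbb^{-4/3}\ll Y$. With
  $A_J:=\prod_{j\in J}A_j$, it follows that
  \begin{equation*}
    \sum_{\fff\mid\rrr}\N\fff^{1/3}\le A_J^{1/3}\prod_{j\ne l}\sigma(\aaa_j),
    \qquad
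    \sum_{\substack{\ddd_j\mid\aaa_j\\\N\aaa_j<A_j}}\sigma(\aaa_j)
    \ll\frac{A_j}{\N\ddd_j^{2/3}}.
  \end{equation*}
  So the terms with $\fff\ne\OO_K$ contribute $g(\ud)$ times
  \begin{equation}\label{eq:box_error}
    O\biggl(\frac{A^{\one}(A_J/A_l)^{1/3}}{(\N\ud^{\one})^{2/3}}\biggr).
  \end{equation}
  By (T4) and the choice of $l$, we have $A^m\le A_l^2/(A_J^2A_0)$, and hence
  $A_J/A_l\le(A^mA_0)^{-1/2}$. It remains to sum \eqref{eq:box_main} and
  \eqref{eq:box_error} over $\ud$, using \eqref{eq:g}.
\end{proof}

\subsection{The remaining summation}
For $\xi,t\in\RR$, let $F(\xi,t):=e^{\xi-t}V(e^\xi,e^t)$. By
Lemma~\ref{lem:region}(1), the function $F$ vanishes unless $t\ge\max\{0,\xi\}$,
and $F(\xi,t)\ll e^{-t/6}\min\{1,e^{\xi/2}\}$. Hence
\begin{equation}\label{eq:decay}
  (1+e^{-\xi/6})F(\xi,t)\ll e^{-(|\xi|+|t|)/12}.
\end{equation}

\begin{lemma}\label{lem:completion}
  We have
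  \begin{equation*}
    N_{U,H}(B)=\kappa c_0B\int_{\RR_{\ge0}^7}F(m\cdot u,L-k\cdot u)\dd u+O(BL^4).
  \end{equation*}
\end{lemma}

\begin{proof}
  We compare two nonnegative measures on $\RR_{\ge0}^7$. The measure $\mu$
  places the mass $w(\ua,x)$ at $(\log\N\aaa_j)_j$ for each $(\ua,x)$, and
  $\mu_0$ has density $c_0e^{\one\cdot u}$. Let
  \begin{equation*}
    f(u):=e^{n\cdot u}V(e^{m\cdot u},Be^{-k\cdot u})
    =Be^{-\one\cdot u}F(m\cdot u,L-k\cdot u).
  \end{equation*}
  By Lemma~\ref{lem:first}, we must show that
  $\int f\dd\mu-\int f\dd\mu_0\ll BL^4$. Since $f(u)\ne0$ implies
  $(n+\one)\cdot u\le L$, it suffices to consider the cubes $Q=\nu+[0,1)^7$ with
  $\nu\in\ZZ^7\cap[0,L]^7$.

  Fix $Q$, and put $\nu_0:=\min_j\nu_j$ and $M:=\lceil e^{\nu_0/48}\rceil$.
  Divide $Q$ into $M^7$ half-open cubes $C$ of side $1/M$. Applying
  Lemma~\ref{lem:box} at the vertices of $C$, we get by inclusion--exclusion
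  \begin{equation}\label{eq:cube}
    \mu(C)-\mu_0(C)\ll e^{\one\cdot\nu}M^{-8}(1+e^{-m\cdot\nu/6}).
  \end{equation}

  Writing $\osc_C:=\sup_C-\inf_C$, we claim that
  \begin{equation}\label{eq:osc}
    \sum_C\osc_Cf\ll M^6\sup_Qf.
  \end{equation}
  By Lemma~\ref{lem:region}(2), we have $f(u)=e^{(n+am/b)\cdot u}G(u)$, where
  $G\ge0$ is a nonincreasing function of both $m\cdot u$ and $k\cdot u$. Let
  $\delta:=(0,0,0,0,0,12,12)/M$. Then $m\cdot\delta=12/M$ and
  $k\cdot\delta=24/M$, while $\sum_j|m_j|\le12$ and $\sum_jk_j\le24$. Hence
  $\sup_{C+\delta}G\le\inf_CG$. The cubes $C$ form $O(M^6)$ progressions with
  difference $\delta$, and along each of them the oscillations of $G$ add up to
  at most $\sup_QG$. The exponential varies by a factor $1+O(1/M)$ on $C$ and by
  a bounded factor on $Q$, so \eqref{eq:osc} follows.

  On each $C$, the integrals of $f$ against $\mu$ and $\mu_0$ differ by at most
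  \begin{equation*}
    \mu_0(C)\osc_Cf+|\mu(C)-\mu_0(C)|\sup_Cf.
  \end{equation*}
  By \eqref{eq:cube}, \eqref{eq:osc} and \eqref{eq:decay}, the integrals over
  $Q$ therefore differ by
  \begin{equation*}
    \ll\frac{1+e^{-m\cdot\nu/6}}{M}\,e^{\one\cdot\nu}\sup_Qf
    \ll B\sum_{j=1}^7e^{-\nu_j/48}\,e^{-(|m\cdot\nu|+|L-k\cdot\nu|)/12}.
  \end{equation*}
  We sum the $j$-th term over $\nu$. The vectors $(m_l,k_l)$ for $l=1,6,7$ are
  $(-b,k_1)$, $(0,2)$, $(1,0)$, which are pairwise linearly independent. Choose
  two of these indices different from $j$. With the other coordinates of $\nu$
  fixed, these two map injectively to $(m\cdot\nu,k\cdot\nu)\in\ZZ^2$, so the
  sum over them is $O(1)$. The sum over $\nu_j$ is also $O(1)$, and the
  remaining four coordinates take $O(L^4)$ values.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

It remains to evaluate the integral in Lemma~\ref{lem:completion}. Let $m'$ and
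$k'$ consist of the first five entries of $m$ and $k$, and let
\begin{equation*}
  P(\xi,t):=\{u\in\RR_{\ge0}^5 \mid m'\cdot u\le\xi,\ k'\cdot u\le L-t\}.
\end{equation*}

\begin{lemma}\label{lem:constants}
  We have
  \begin{equation*}
    \int_{\RR^2}F(\xi,t)\dd\xi\dd t=\frac{\omega_\infty(\tS)}{4\pi}
    \qquad\text{and}\qquad \vol P(0,0)=2\alpha(\tS)L^5.
  \end{equation*}
\end{lemma}

\begin{proof}
  By polar coordinates and Fubini's theorem, the integral equals
  \begin{equation*}
    \int_0^\infty\!\!\int_0^\infty\frac{V(X,T)}{T^2}\dd X\dd T
    =\frac1\pi\int_{\CC^2}\frac{\dd x\dd y}{H_\infty(x,y)}.
  \end{equation*}
  For $S_1,\dots,S_4$, substitute $(z_0,z_1,z_2)=s(y,1,z)$, $s(1,y,x)$,
  $s(y,1,x)$, $s(1,x,y)$, respectively. The real Jacobian is $\abs s^2$, and the
  forms in $\Phi_i$ become $\pm s^3\psi_j(x,y)$. The first claim follows from
  \begin{equation*}
    \omega_\infty(\tS)
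    =\frac{12}\pi\int_{\abs s^3H_\infty(x,y)\le1}\abs s^2\dd s\dd x\dd y
    =4\int_{\CC^2}\frac{\dd x\dd y}{H_\infty(x,y)}.
  \end{equation*}

  By homogeneity, $\vol P(0,0)=IL^5/5!$, where $I$ is the integral of
  $e^{-k'\cdot u}$ over the cone $\{u\in\RR_{\ge0}^5 \mid m'\cdot u\le0\}$. For
  $S_3$ and $S_4$, this cone is the whole orthant, so $I=1/(k_1\cdots k_5)$ is
  $1/144$ and $1/1440$, respectively. For $S_2$, the condition is
  $u_3\le s:=2u_1+u_2+u_4+2u_5$. Integration over $u_3$ gives $1-e^{-s}$, so
  \begin{equation*}
    I=\frac1{4\cdot3\cdot2\cdot3}-\frac1{6\cdot4\cdot3\cdot5}=\frac1{90}.
  \end{equation*}
  For $S_1$, the condition is $u_2+2u_3\le s:=u_1+u_4+u_5$. Integration over
  $u_2,u_3$ gives $(s-1+e^{-s})/2$, so
  \begin{equation*}
    I=\frac12\Bigl(\frac1{3\cdot2\cdot2}\Bigl(\frac13+\frac12+\frac12-1\Bigr)
    +\frac1{4\cdot3\cdot3}\Bigr)=\frac1{36}.
  \end{equation*}
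  In each case, $I=240\,\alpha(\tS)$.
\end{proof}

In Lemma~\ref{lem:completion}, we replace $u_6,u_7$ by $\xi=m\cdot u$ and
$t=L-k\cdot u$. Since $(m_6,k_6)=(0,2)$ and $(m_7,k_7)=(1,0)$, the integral
becomes
\begin{equation*}
  \frac12\int_{\RR^2}F(\xi,t)\vol P(\xi,t)\dd\xi\dd t.
\end{equation*}
If $F(\xi,t)\ne0$, then $\xi\le t$. As $m_j+k_j\ge1$ for all $j$, both
$P(\xi,t)$ and $P(0,0)$ then lie in $[0,L]^5$. Their symmetric difference lies in
two slabs of widths $O(|\xi|)$ and $O(|t|)$, so
\begin{equation*}
  \vol P(\xi,t)=\vol P(0,0)+O((|\xi|+|t|)L^4).
\end{equation*}
With \eqref{eq:decay} and Lemma~\ref{lem:constants}, we conclude that
\begin{equation*}
  N_{U,H}(B)=\frac{\kappa c_0}{4\pi}\,\alpha(\tS)\,\omega_\infty(\tS)\,BL^5+O(BL^4).
\end{equation*}
Finally,
\begin{equation*}
  \frac{\kappa c_0}{4\pi}=\frac{\rho_K^6\,\theta_0}{|\Delta_K|}
  =\frac{(2\pi)^6h_K^6}{\Delta_K^4\omega_K^6}\,\theta_0,
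\end{equation*}
and Theorem~\ref{thm:main} is proved. \qed

\end{document}
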